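\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{thmprime}{Theorem 1$'$}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\meo}{meo}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\wcal}{\mathcal{W}}

\begin{document}
\title{Linear growth of the diameter in direct powers of finite groups}
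\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every finite group $H$, all connected Cayley graphs of $H^n$ have diameter $O_H(n)$. This is the order of growth conjectured by Karimi. For non-abelian simple $H$ the earlier bounds were cubic in $n$.

For simple factors we also control the constant. A product of $n$ alternating groups of degrees between $5$ and $m$ has diameter at most $n\exp(O((\log m)^5\log\log m))$, and for all but finitely many non-abelian finite simple groups $T$ the diameter of $T^n$ is at most $n|T|^{4/5}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main results}
Let $G$ be a finite group and $S$ a generating set of $G$. For $g\in G$, let $|g|_S$ be the length of a shortest word in $S\cup S^{-1}$ that represents $g$, and let
\[
\diam(G):=\max_{S}\ \max_{g\in G}|g|_S,
\]
where $S$ ranges over \emph{all} generating sets of $G$. Taking a union of generating sets of the factors, one sees that
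\begin{equation}\label{eq:lower}
\diam(H_1\times\cdots\times H_n)\ge \diam(H_1)+\cdots+\diam(H_n).
\end{equation}
In a general generating set, however, each generator may move all the coordinates, and the coordinates can no longer be adjusted one at a time. We show that this does not change the order of growth.

\begin{thm}\label{thm:powers}
For every finite group $H$ there is a constant $C(H)$ such that $\diam(H^n)\le C(H)\,n$ for all positive integers $n$.
\end{thm}

By \eqref{eq:lower} and Fekete's lemma, $\diam(H^n)/n$ therefore has a finite positive limit for every non-trivial $H$. Theorem~\ref{thm:powers} can be restated in the language of groups of uniform logarithmic diameter (see \cite{AB}).

\begin{thmprime}
If $G$ is a finite direct product of groups of order at most $M$, then $\diam(G)\ll_M\log|G|$.
\end{thmprime}

When the factors are simple, we can let their orders grow as well. Let $\meo(T)$ be the largest order of an element of $T$, and let $\omega(T)$ be the number of element orders of $T$ that are maximal under divisibility. Clearly $\omega(T)\le\meo(T)$.

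\begin{thm}\label{thm:simple}
Let $T_1,\ldots,T_n$ be non-abelian finite simple groups, and let $G$ be their direct product. The following bounds hold with absolute implied constants.
\begin{enumerate}
\item $\diam(G)\ll\sum_{i=1}^n|T_i|^5$.
\item If $T_i=\Alt(m_i)$ for every $i$, then
\[
\diam(G)\le\sum_{i=1}^n\exp\bigl(O((\log m_i)^5\log\log m_i)\bigr).
\]
\item If $T_i=T$ for every $i$, then
\[
\diam(G)\ll n\,\omega(T)^2\meo(T)\diam(T)^9(\log|T|)^5.
\]
\end{enumerate}
\end{thm}

The cost of one factor in part (2) is quasi-polynomial in its degree, as is the bound of Helfgott and Seress \cite{HS} for a single alternating group. For a group $T$ of Lie type of rank $r\ge2$ over $\bbf_q$, Halasi, Mar\'oti, Pyber, and Qiao \cite{HMPQ} proved $\diam(T)\le q^{O(r(\log r)^2)}$, and part (3) extends this to $\diam(T^n)\le n\,q^{O(r(\log r)^2)}$.

Let $\diam^+(G)$ be defined in the same way as $\diam(G)$, but using words in $S$ without inverses. If $\Exp(H)$ is the exponent of $H$, then
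\begin{equation}\label{eq:directed}
\diam^+(H^n)\le\Exp(H)\diam(H^n).
\end{equation}
So Theorem~\ref{thm:powers} holds for $\diam^+$ too.

\begin{cor}\label{cor:Karimi}
For all but finitely many non-abelian finite simple groups $T$, we have $\diam(T^n)\le n|T|^{4/5}$ for every $n$. If $T$ is alternating of sufficiently large degree, or of Lie type of sufficiently large rank, then also $\diam^+(T^n)\le n|T|^{4/5}$.
\end{cor}

\subsection{The conjectured bound and a further speculation}
Linear growth was predicted, with an explicit constant, in \cite{Kar}. Here $\rank(H)$ is the least number of generators of $H$.

\begin{conjecture}[Karimi]\label{conj:Karimi}
For a finite group $H$, the diameter of $H^n$ with respect to any generating set is at most $n(|H|-\rank(H))$.
\end{conjecture}

One may read this conjecture with or without inverses, the second reading being the stronger one. In either reading, Theorem~\ref{thm:powers} proves the predicted dependence on $n$ for every $H$. It does not give the predicted constant, since our $C(H)$ is in general much larger than $|H|$. Corollary~\ref{cor:Karimi} gives the exact inequality, with a power saving, for all but finitely many simple groups in the first reading, and for those of large degree or rank in the second.

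For groups of Lie type of bounded rank the constant in Theorem~\ref{thm:simple} is a power of $q$, whereas $\diam(T)$ is at most a power of $\log q$ by \cite{BGT,PS}. We suspect that this loss comes from the method. The case $n=1$ of the following statement is Babai's conjecture \cite{BS}.

\begin{conjecture}
There is an absolute constant $C$ such that for any non-abelian finite simple groups $T_1,\ldots,T_n$ we have $\diam(T_1\times\cdots\times T_n)\le\sum_i(\log|T_i|)^C$.
\end{conjecture}

\subsection{The closest earlier results}
Suppose $G$ is a product of $n$ non-abelian simple groups of diameter at most $d$. Babai and Seress \cite[Lemma 5.4]{BS} proved that $\diam(G)\ll n^3d^2$. Helfgott \cite{Hel}, for alternating factors, and Dona \cite{Don}, in general, made the bound linear in $d$ at the price of a factor given by the degree or the rank. Their bounds are still cubic in $n$. They remain better than ours when $n$ is small in terms of the factors. For an arbitrary fixed $H$, a bound for $\diam(H^n)$ that is polynomial in $n$ follows from the general theorem of Eberhard, Maini, Sabatini, and Tracey \cite{EMST}.

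\subsection{Notation}
A \emph{word in $k$ letters} is an element of the free group $F_k$ on $X_1,\ldots,X_k$. It \emph{vanishes} at a $k$-tuple $y$ of elements of a group if $w(y)=1$. Two $k$-tuples $x$ and $y$, possibly in different groups, are \emph{equivalent} if $x_j\mapsto y_j$ extends to an isomorphism $\langle x\rangle\to\langle y\rangle$.

For a set $V$ of words, $V(H)$ is the subgroup of $H$ generated by all their values. Such subgroups are called \emph{verbal}. A surjection $H\to Q$ maps $V(H)$ onto $V(Q)$. If $N$ is verbal in $H$, so are $[N,N]$ and $[N,H]$.

A finite group $E$ is \emph{monolithic} if it has a unique minimal normal subgroup $N$, its \emph{socle}. If $N$ is non-abelian, then $N$ is perfect and $C_E(N)=1$. In this case we put
\[
d(E):=\max\{\diam(E),\diam(N)\}.
\]
Thus $d(T)=\diam(T)$ for a non-abelian simple group $T$. Every such $T$ is generated by two elements.

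We write $A\ll B$ or $A=O(B)$ when $|A|\le CB$ for a constant $C$ that depends only on the parameters shown in the subscript.

\subsection{Outline of the proofs and how the cubic loss is avoided}
The exponent $3$ in the earlier bounds arises as follows. For any two coordinates there is a short word that is trivial in the first and non-trivial in the second. An iterated commutator of $n-1$ such words has length about $n^2$ and is supported on a single coordinate, and this has to be repeated for each coordinate.

We never try to single out one coordinate. Three elements of $T^n$ can have at most $|T|^3$ different triples of entries, however large $n$ is. In Section~\ref{s:isolate} we construct words in three letters that take a prescribed value at one generating triple and vanish at all triples not equivalent to it. Words of this kind, without length bounds, were used by Lubotzky \cite{Lub}. The commutator construction in Lemma~\ref{lem:merge} is the one of \cite{BS}. To shorten the words we use powers of random words and, for alternating groups, an induction on block systems. Both ideas come from the work of Kozma and Thom \cite{KT} on short laws (see also \cite{BrT}). The additional difficulty here is that one given triple has to survive.

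Evaluating these words gives short elements of $T^n$ that equal a prescribed $t\in T$ on certain sets of coordinates and are trivial elsewhere. In Section~\ref{s:dihedral} we choose the values $t$ in a dihedral subgroup of order $2p$. The problem then becomes one of linear algebra in $\bbf_p^n$, as for the programs over $\Sym(3)$ studied by Barrington, Straubing, and Th\'erien \cite{BST}. We arrange a basis along a tree, and a single walk around the tree adjusts all the coordinates at a cost of three short elements each.

For Theorem~\ref{thm:powers} we must also pass through abelian layers. This is done in Section~\ref{s:abelian} by a recursion on the set of coordinates, using the random subproducts of Babai, Luks, and Seress \cite{BLS}. There it is essential that $S$ generates all of $H^n$, and we leave the following question open.

\begin{question}
Does every subgroup of $H^n$ have diameter $O_H(n)$?
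\end{question}

\section{Words that isolate a generating tuple}\label{s:isolate}

The purpose of this section is to construct the following words and to bound their lengths.

\begin{definition}
Let $E$ be a monolithic group with non-abelian socle $N$, let $x\in E^k$ generate $E$, and let $\ccal$ be a class of groups. A word $w$ \emph{isolates $x$ in $\ccal$ with value $t$} if $w(x)=t$ and $w$ vanishes at every $k$-tuple in a member of $\ccal$ that is not equivalent to $x$. We let $\lambda_k(E;\ccal)$ be the least $\lambda$ such that this is possible with a word of length at most $\lambda$, for every generating $k$-tuple $x$ and every $t\in N$.
\end{definition}

\subsection{Short relations and their commutators}
\textbf{Standing assumptions.} Throughout Section~\ref{s:isolate}, $E$, $N$, and $x$ are as above, and $d:=d(E)$. For each $e\in E$ we fix a word $w_e$ of length at most $d$ with $w_e(x)=e$, taking $w_1$ to be empty. The $E$-conjugates of any $z\in N\setminus\{1\}$ generate $N$, so
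\begin{equation}\label{eq:classes}
\text{each element of $N$ is a product of at most $d$ conjugates of $z^{\pm1}$.}
\end{equation}

\begin{lem}\label{lem:relation}
Let $y$ be a $k$-tuple that is not equivalent to $x$, and suppose $|\langle y\rangle|\le|E|$. Then one of the words $w_eXw_{e'}^{-1}$, where $e,e'\in E$ and $X\in\{1,X_1,\ldots,X_k\}$, vanishes at $y$ but not at $x$.
\end{lem}

\begin{proof}
Suppose there is no such word, and put $\theta(e):=w_e(y)$. The case $X=1$ shows that $\theta$ is injective, so $\theta$ is a bijection from $E$ to $\langle y\rangle$. Given $e$ and $j$, choose $e'$ with $\theta(e)y_j=\theta(e')$. Then $w_eX_jw_{e'}^{-1}$ vanishes at $y$, hence at $x$, and so $e'=ex_j$. Thus $\theta(ex_j)=\theta(e)y_j$ for all $e$ and $j$. Since $\theta(1)=1$, the map $\theta$ is an isomorphism sending $x$ to $y$, a contradiction.
\end{proof}

\begin{lem}\label{lem:merge}
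Let $v_1,\ldots,v_b$ be words of length at most $L$, where $b\ge1$ and $L\ge d$, none of which vanishes at $x$. For every $t\in N$ there is a word $w$ of length at most $14db^2L$ such that $w(x)=t$ and $w$ vanishes wherever at least one of the $v_j$ does.
\end{lem}

\begin{proof}
Add to the list a word $w_z$ with $z\in N\setminus\{1\}$. Suppose $u$ and $u'$ do not vanish at $x$. The normal closure of $u'(x)$ contains $N$, so $u(x)$ does not centralize it. Hence for some $e$ the word $[u,w_eu'w_e^{-1}]$ does not vanish at $x$. This word vanishes wherever $u$ or $u'$ does, and its value at $x$ lies in $N$ if $u(x)$ or $u'(x)$ does.

Group the words of the list in pairs, leaving at most one unpaired, and replace each pair by such a commutator. If $L'$ bounds the lengths before this round, then $4L'+4d$ bounds them afterwards, so $L'+2d$ is multiplied by at most $4$. After $h:=\lceil\log_2(b+1)\rceil$ rounds a single word $v$ remains. As $2^h\le2b$, its length is at most $4b^2(L+2d)\le12b^2L$. Moreover $v(x)\in N\setminus\{1\}$. By \eqref{eq:classes}, we can take $w$ to be a product of at most $d$ words $w_ev^{\pm1}w_e^{-1}$.
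\end{proof}

\begin{cor}\label{cor:isolate}
If $\ccal$ is the class of all groups of order at most $|E|$, then $\lambda_k(E;\ccal)\ll k^2d^2|E|^4$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:merge} to those words $w_eXw_{e'}^{-1}$ that do not vanish at $x$. There are at most $(k+1)|E|^2$ of them, each of length at most $3d$. By Lemma~\ref{lem:relation}, the resulting word isolates $x$.
\end{proof}

\subsection{Making the value at $x$ independent of the value at $y$}
In the rest of Section~\ref{s:isolate}, $E=N=T$ is simple and $k=3$. A \emph{lazy word with $l$ steps} is a product of $l$ independent factors, each of which is empty with probability $1/2$ and equals each $X_j^{\pm1}$ with probability $1/12$.

\begin{lem}\label{lem:mix}
Suppose the triple $y$ is not equivalent to $x$ and generates a group $K$ with $|K|\le|T|$. Let $z$ be a lazy word with
\[
l\ge12(\diam(K)+5d^2)^2\log(2|T|^2)
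\]
steps. Then $(z(x),z(y))$ takes each value in $T\times K$ with probability between $\frac{1}{2|T||K|}$ and $\frac{3}{2|T||K|}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:relation} and \eqref{eq:classes}, each element of $T\times\{1\}$ is a word of length at most $d(4d+1)\le5d^2$ in the pairs $(x_j,y_j)$. So these pairs generate $T\times K$ with diameter $D\le\diam(K)+5d^2$.

If a symmetric probability measure on a finite group gives mass at least $\eta$ to each element of a symmetric generating set of diameter $D$, then its second eigenvalue is at most $1-\eta/D^2$ (see \cite{DSC}). Here $\eta=1/12$, and all eigenvalues are non-negative by laziness. Hence each probability differs from $1/(|T||K|)$ by at most $e^{-l/(12D^2)}\le1/(2|T|^2)$.
\end{proof}

A subgroup of $T$ can have much larger diameter than $T$. The next lemma avoids such diameters, because it does not ask for equidistribution in $\langle y\rangle$.

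\begin{lem}\label{lem:independent}
There is a random word $v$ of length $O(d^6(\log|T|)^2)$ such that $v(x)$ is uniform on $T$ and
\[
\bigl|\bbp(v(y)\in B\mid v(x)=t)-\bbp(v(y)\in B)\bigr|\le|T|^{-2}
\]
for every $t\in T$, every $B\subseteq T$, and every $y\in T^3$ not equivalent to $x$.
\end{lem}

\begin{proof}
Let $z:=w_ez'$, where $e$ is uniform on $T$ and $z'$ is an independent lazy word with $\lceil12(6d^2)^2\log(2|T|^2)\rceil$ steps. Then $z(x)$ is uniform. Put $b:=\lceil14d^2\log|T|\rceil$ and
\[
v:=\prod_{j=1}^b w_{e_j}z_jw_{e_j}^{-1},
\]
where the $z_j$ are copies of $z$, the $e_j$ are uniform on $T$, and all of them are independent. The word $v$ has the stated length, and $v(x)$ is uniform. Now fix $y$.

\textbf{Step 1.} (The value $z(y)$ does not determine $z(x)$.) Let $p(t,s):=\bbp(z(x)=t,\,z(y)=s)$. If $\langle y\rangle\ne T$, then at most $|T|/2$ values of $s$ occur, and $p(t,s)\le1/|T|$. If $\langle y\rangle=T$, then $p(t,s)\le2/|T|^2$ by Lemma~\ref{lem:mix}. Let $\xi$ and $\xi'$ be two copies of $z(x)$ that are conditionally independent given $z(y)$. In both cases
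\begin{equation}\label{eq:collision}
\bbp(\xi=\xi')\le\sum_s\max_tp(t,s)\le\tfrac12.
\end{equation}

\textbf{Step 2.} (Each factor contracts.) Let $\pi$ be a non-trivial irreducible unitary representation of $T$ with character $\chi$, and let $h\ne1$. By \eqref{eq:classes}, $\|\pi(g)-1\|\le d\|\pi(h)-1\|$ in the Hilbert--Schmidt norm for every $g\in T$. Squaring and averaging over $g$, we get
\begin{equation}\label{eq:character}
\operatorname{Re}\chi(h)/\chi(1)\le1-d^{-2}.
\end{equation}
Let $\sigma_j$ be the conditional law of $e_jz_j(x)e_j^{-1}$ given $e_j$ and $z_j(y)$. The $\sigma_j$ are independent random measures. By Schur's lemma, $\bbe[\pi(\sigma_j)^*\pi(\sigma_j)]$ is the scalar $\bbe[\operatorname{Re}\chi(\xi^{-1}\xi')]/\chi(1)$. By \eqref{eq:collision} and \eqref{eq:character}, this is at most $1-1/(2d^2)$. So for every function $f$ of mean zero on $T$,
\[
\bbe\|\sigma_j*f\|_2^2\le\Bigl(1-\frac1{2d^2}\Bigr)\|f\|_2^2.
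\]

\textbf{Step 3.} (Conclusion.) Let $U$ be the uniform measure on $T$. Iterating Step 2 and using the Cauchy--Schwarz inequality, we obtain
\[
\bbe\|\sigma_1*\cdots*\sigma_b-U\|_1\le\bigl(|T|e^{-b/(2d^2)}\bigr)^{1/2}\le|T|^{-3}.
\]
Given all the $e_j$ and $z_j(y)$, the element $v(y)$ is determined and $v(x)$ has law $\sigma_1*\cdots*\sigma_b$. Hence $\bbp(v(y)\in B,\,v(x)=t)$ differs from $\bbp(v(y)\in B)/|T|$ by at most $|T|^{-3}$. It remains to multiply by $|T|$.
\end{proof}

\begin{prop}\label{prop:orders}
We have $\lambda_3(T;\{T\})\ll\omega(T)^2\meo(T)\,d^7(\log|T|)^4$.
\end{prop}

\begin{proof}
Let $o_1,\ldots,o_\omega$ be the maximal element orders of $T$. The prime graph of a non-abelian finite simple group is not complete; that is, there are two distinct prime divisors of $|T|$ whose product divides no element order (see \cite{VV}). So for each $j$ there is $t_j\in T$ with $t_j^{o_j}\ne1$.

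Let $v_1,\ldots,v_\omega$ be independent, where $v_j$ is the word $v$ of Lemma~\ref{lem:independent} conditioned on $v(x)=t_j$. None of the words $v_j^{o_j}$ vanishes at $x$. Let $y\in T^3$ be a triple not equivalent to $x$. The order of $v(y)$ always divides some $o_j$, so
\[
\sum_j\bbp(v_j(y)^{o_j}=1)\ge1-\omega|T|^{-2}\ge\tfrac12.
\]
Therefore, with probability at least $1-e^{-1/2}$, one of the $v_j^{o_j}$ vanishes at $y$.

Repeat this $\lceil7\log|T|\rceil$ times independently. There are fewer than $|T|^3$ triples $y$, so with positive probability each of them is a zero of one of the words obtained. We have $O(\omega\log|T|)$ words, each of length $O(\meo(T)d^6(\log|T|)^2)$, and Lemma~\ref{lem:merge} finishes the proof.
\end{proof}

\subsection{A refinement for alternating groups}
The element orders in $\Alt(m)$ are too large for Proposition~\ref{prop:orders} to give a quasi-polynomial bound. We use the following two results instead.
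\begin{enumerate}
\item (Helfgott--Seress \cite{HS}.) For $m\ge5$, a transitive permutation group of degree at most $m$ has diameter at most $\exp(O((\log m)^4\log\log m))$.
\item (Mar\'oti \cite[Theorem 1.1]{Mar}.) Let $K$ be a primitive group of degree $m'\ge2$. Then $K$ is a Mathieu group, or $|K|\le(m')^{1+\log_2m'}$, or $\Alt(a)^c\le K\le\Sym(a)\wr\Sym(c)$ with $m'=\binom{a}{j}^c$ for some $j$.
\end{enumerate}

Suppose $m'\le m$. In the last case of (2) we have $a\le m$ and $c\le\log_2m$. If $o$ is the odd one of $a-1$ and $a$, then at least a proportion $1/a$ of the elements of $\Alt(a)$ satisfy $g^o=1$. So at least a proportion $(2a)^{-c}/c!$ of the elements of $K$ do. In the other cases we take $o=1$. Thus, for every primitive group $K$ of degree at most $m$, there is an odd $o\le m$ such that
\begin{equation}\label{eq:odd}
|\{g\in K:\ g^o=1\}|\ge m^{-O(\log m)}|K|.
\end{equation}

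\begin{prop}\label{prop:alt}
For $T=\Alt(m)$ with $m\ge5$, we have
\[
\lambda_3(T;\{T\})\le\exp\bigl(O((\log m)^5\log\log m)\bigr).
\]
\end{prop}

\begin{proof}
Put $\Lambda:=\exp((\log m)^4\log\log m)$.

\textbf{Step 1.} (Primitive groups.) Let $\pcal$ be the set of triples in the groups $\Sym(m')$, $2\le m'\le m$, that are not equivalent to $x$ and generate a primitive group of order at most $|T|$. Then $|\pcal|\le m(m!)^3$. By the theorem of Helfgott and Seress, there is $l\le\Lambda^{O(1)}$ such that Lemma~\ref{lem:mix} applies to every $y\in\pcal$.

Fix an involution $\tau\in T$, and let $v$ be a lazy word with $l$ steps conditioned on $v(x)=\tau$. For $y\in\pcal$, the element $v(y)$ takes each value in $K=\langle y\rangle$ with probability at least $1/(3|K|)$. Let $o$ be independent of $v$ and uniform among the odd integers in $[1,m]$. Then $v^o(x)=\tau$, and by \eqref{eq:odd} the word $v^o$ vanishes at $y$ with probability at least $m^{-O(\log m)}$.

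By the union bound, there is a list of $m^{O(\log m)}$ such words with the property that each $y\in\pcal$ is a zero of one of them. Applying Lemma~\ref{lem:merge} with $t=x_1,x_2,x_3$, we get a triple $\Phi$ of words of length $\Lambda^{O(1)}$ such that
\[
\Phi(x)=x\qquad\text{and}\qquad\Phi(y)=(1,1,1)\ \text{ for all }y\in\pcal.
\]

\textbf{Step 2.} (Halving the orbits.) Let $y\in T^3$ be a triple not equivalent to $x$, and let $\Omega$ be an orbit of $\langle y\rangle$ with $|\Omega|\ge2$. Choose a system of maximal proper blocks in $\Omega$, possibly singletons. The triple $\bar y$ induced on the blocks generates a primitive group of order at most $|T|$. If $\bar y$ were equivalent to $x$, then $\langle y\rangle\to\langle\bar y\rangle$ would be an isomorphism by comparison of orders, and $y$ would be equivalent to $x$. So $\bar y\in\pcal$, and $\langle\Phi(y)\rangle$ preserves every block. Its orbits in $\Omega$ therefore have size at most $|\Omega|/2$. In particular $\langle\Phi(y)\rangle\ne T$, so $\Phi(y)$ is again not equivalent to $x$.

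It follows that the $\lceil\log_2m\rceil$-th iterate $\Psi$ of $\Phi$ fixes $x$ and sends every such $y$ to $(1,1,1)$. The word $w_t\circ\Psi$ isolates $x$ with value $t$, and its length is $\Lambda^{O(\log m)}$.
\end{proof}

\section{Reaching a product of non-abelian socles through a dihedral subgroup}\label{s:dihedral}

We now turn isolating words into a bound that is additive over the coordinates.

\begin{prop}\label{prop:socles}
Let $S$ generate a finite group $G$, and let $\phi_i:G\to E_i$, $i\in I$, be surjections with pairwise distinct kernels. Suppose that all the $E_i$ have the same order, and that each $E_i$ is generated by $r$ elements and is monolithic with non-abelian socle $N_i$.

Let $\wcal$ be a set of words in $r+1$ letters. Suppose that for every $i$, every generating $(r+1)$-tuple of $E_i$, and every $t\in N_i$, some word in $\wcal$ of length at most $\lambda_i$ isolates this tuple in $\{E_j\}_{j\in I}$ with value $t$. Here $\lambda_i$ depends only on the isomorphism type of $E_i$.

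Then for every $(t_i)\in\prod_iN_i$ there is $g\in G$ such that $\phi_i(g)=t_i$ for all $i$, $g$ is a product of values of words in $\wcal$, and
\[
|g|_S\le6\sum_{i\in I}\lambda_i\,d(E_i)^2\log_2|E_i|.
\]
\end{prop}

\subsection{Two preliminary lemmas}

\begin{lem}\label{lem:tree}
Let $p$ be an odd prime, and let $\mathcal X$ be a set of functions $J\to\{\pm1\}\subseteq\bbf_p$ that separates the points of a non-empty finite set $J$. Then there is a tree whose vertices form a basis of $\bbf_p^J$ containing the constant function $1$, and in which adjacent vertices differ by a factor from $\mathcal X$.
\end{lem}

\begin{proof}
Start with the single vertex $1$. As long as there are a vertex $\psi$ and $\chi\in\mathcal X$ with $\chi\psi$ outside the span of the vertices, attach $\chi\psi$ to $\psi$. When this stops, the span contains $1$ and is stable under multiplication by $\mathcal X$. So it contains the algebra generated by $\mathcal X$, which is $\bbf_p^J$ because $\mathcal X$ separates points.
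\end{proof}

\begin{lem}\label{lem:cyclic}
Let $E$ be monolithic with non-abelian socle $N$. Then $N=\langle u_1\rangle\cdots\langle u_b\rangle$, where $b\le2d(E)\log_2|E|$ and each $u_j$ has odd prime order and is inverted by an involution of $N$.
\end{lem}

\begin{proof}
By the Feit--Thompson theorem $N$ contains an involution $\tau$. Since $N$ has no non-trivial normal $2$-subgroup, the Baer--Suzuki theorem gives a conjugate $\tau'$ such that $\langle\tau,\tau'\rangle$ is not a $2$-group. Some power $u$ of $\tau\tau'$ then has odd prime order, and $\tau$ inverts it.

Next we use the doubling argument of \cite{BSz}. Start with $A=\{1\}$. As long as there is $g\in N\setminus A^{-1}A$, replace $A$ by $A\{1,g\}$, which has twice as many elements. At the end $N=A^{-1}A$ is a product of at most $2\log_2|N|$ sets of the form $\{1,g\}$. By \eqref{eq:classes}, each of these lies in a product of at most $d(E)$ conjugates of $\langle u\rangle$.
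\end{proof}

\subsection{Walking around the tree: proof of Proposition~\ref{prop:socles}}
\ 

\textbf{Step 1.} (Short elements with known support.) Fix $i\in I$, and write $E$, $N$, $d$, $\lambda$ for $E_i$, $N_i$, $d(E_i)$, $\lambda_i$. Choose $a\in G^r$, with entries of length at most $d$, such that $x:=\phi_i(a)$ generates $E$. Let
\[
I(i):=\{j\in I:\ \phi_j(a)\text{ is equivalent to }x\}.
\]
For $j\in I(i)$, the tuple $\phi_j(a)$ generates $E_j$ because $|E_j|=|E|$. We identify $E_j$ with $E$ by the isomorphism that sends $\phi_j(a)$ to $x$. For $s\in S\cup\{1\}$ and $e\in E$, put
\[
B(s,e):=\{j\in I(i):\ \phi_j(s)=e\}.
\]
These sets separate the points of $I(i)$, since the $\phi_j$ have distinct kernels. Also $B(1,1)=I(i)$.

Let $B=B(s,e)$ and $t\in N$. Take a word in $\wcal$ of length at most $\lambda$ that isolates $(x,e)$ with value $t$, and let $t[B]\in G$ be its value at $(a,s)$. The tuple $(\phi_j(a),\phi_j(s))$ is equivalent to $(x,e)$ exactly when $j\in B$. Hence
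\begin{equation}\label{eq:letters}
|t[B]|_S\le\lambda d,\qquad
\phi_j(t[B])=\begin{cases}t&\text{if }j\in B,\\1&\text{if }j\in I\setminus B.\end{cases}
\end{equation}

\textbf{Step 2.} (One cyclic subgroup.) Let $J$ be a non-empty subset of $I(i)$. Suppose $u\in N$ has odd prime order $p$ and is inverted by an involution $\tau\in N$. We claim that for every $f:J\to\bbf_p$ there is a product $g$ of at most $3|J|$ elements of the form $t[B]$ such that $\phi_j(g)=u^{f(j)}$ for all $j\in J$.

For $B=B(s,e)$, let $\chi_B:J\to\{\pm1\}$ be $-1$ on $J\cap B$ and $1$ elsewhere. Take the tree given by Lemma~\ref{lem:tree} for these functions, label each edge by a corresponding set $B$, and write $f=\sum_\psi c_\psi\psi$ in terms of the vertices. Starting from the vertex $1$, walk around the tree so that each edge is crossed twice. Write down $\tau[B]$ whenever an edge labelled $B$ is crossed, and write down $u^{c_\psi}[I(i)]$ on the first visit to $\psi$. Let $g$ be the product of these $3|J|-2$ elements, in order.

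Fix $j\in J$. The image under $\phi_j$ of the product of the elements $\tau[B]$ written before reaching $\psi$ is $1$ if $\psi(j)=1$, and is $\tau$ if $\psi(j)=-1$. The walk ends at $1$, so the product of all of them has trivial image. Therefore
\[
\phi_j(g)=u^{\sum_\psi c_\psi\psi(j)}=u^{f(j)}.
\]

\textbf{Step 3.} (The whole socle.) Apply Step 2 to each cyclic subgroup in Lemma~\ref{lem:cyclic} and multiply the results. We obtain an element whose images at the coordinates $j\in J$ are arbitrarily prescribed elements of $N$, and whose length is at most
\[
3|J|\cdot\lambda d\cdot2d\log_2|E|=6\sum_{j\in J}\lambda_jd(E_j)^2\log_2|E_j|.
\]
By \eqref{eq:letters}, its image under $\phi_j$ lies in $N_j$ for all $j\in I$ and is trivial for $j\notin I(i)$.

\textbf{Step 4.} (All coordinates.) Since $i\in I(i)$, we can choose $i_1,\ldots,i_c$ such that the sets
\[
J_k:=I(i_k)\setminus\bigl(I(i_1)\cup\cdots\cup I(i_{k-1})\bigr)
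\]
are non-empty and partition $I$. Start with $g=1$. For $k=c,c-1,\ldots,1$, multiply $g$ by an element from Step 3, for $i=i_k$ and $J=J_k$, that makes $\phi_j(g)=t_j$ for $j\in J_k$. This element is trivial outside $I(i_k)\subseteq J_1\cup\cdots\cup J_k$, so it does not disturb the coordinates that are already correct. Adding up the lengths gives the proposition. \qed

\section{Passing through abelian layers}\label{s:abelian}

In this section $H$ is a non-trivial finite group. Shrinking a generating set of $H^n$ can only increase word lengths. So we may always assume that it is irredundant, and then
\begin{equation}\label{eq:few}
S=\{s_1,\ldots,s_k\}\qquad\text{with }k\le n\log_2|H|.
\end{equation}

\subsection{Central layers}

\begin{lem}\label{lem:central}
If $Z$ is a central subgroup of $H$, then
\[
\diam(H^n)\le n|H|\log_2|H|+4|H|\diam((H/Z)^n).
\]
\end{lem}

\begin{proof}
Modulo $[H,H]^n$, any element equals $s_1^{e_1}\cdots s_k^{e_k}$ with $0\le e_j<|H|$. Each element of $[H,H]$ is a product of $|H|$ commutators, so each element of $[H,H]^n$ is a product of $|H|$ commutators in $H^n$. A commutator depends only on the images of its two entries in $(H/Z)^n$. So the entries can be chosen of length at most $\diam((H/Z)^n)$.
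\end{proof}

\subsection{Non-central layers and a recursion on the coordinates}

\begin{prop}\label{prop:abelian}
Let $N=V(H)$ be an abelian verbal subgroup with $[N,H]=N$, and let $Q:=H/N$. Suppose that $\diam(Q^n)\le cn$ for all $n$. Then $\diam(H^n)\ll_{H,c}n$.
\end{prop}

\begin{proof}
Let $L(n)$ be the maximum of $|g|_S$ over all $g\in N^n$ and all generating sets $S$ of $H^n$, and let $L(0):=0$. Since $\diam(H^n)\le cn+L(n)$, it suffices to bound $L(n)$. Fix $S$ as in \eqref{eq:few} and $g\in N^n$, and put $\eta:=1/(4|N|^2)$. We use subscripts for coordinates. Two facts will be used in Steps 2 and 3. Each element of $N$ is a product of at most $|N|$ commutators $[\nu,h]$ with $\nu\in N$ and $h\in H$. Such a commutator depends only on $\nu$ and on the image of $h$ in $Q$.

\textbf{Step 1.} (Most coordinates.) Consider a random subproduct $s_1^{\epsilon_1}\cdots s_k^{\epsilon_k}$, with the $\epsilon_j$ independent and uniform in $\{0,1\}$. Its $i$-th coordinate lies outside a given proper subgroup $K$ of $H$ with probability at least $1/2$. Indeed, let $j$ be the last index with $(s_j)_i\notin K$. Once the other exponents are fixed, at most one value of $\epsilon_j$ gives an element of $K$.

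It follows that, for $r:=\lceil\log_2|H|\rceil$, the $i$-th coordinates of $r$ independent subproducts generate $H$ with probability at least $2^{-r}$. Choose $b$ with $(1-2^{-r})^b\le\eta$. By averaging, there are $r$-tuples $a^{(1)},\ldots,a^{(b)}$ of subproducts and a set $J$ of at most $\eta n$ coordinates such that, for each $i\notin J$, one of the tuples $a^{(j)}_i$ generates $H$.

If $h\in H^r$ generates $H$, then $N=\{w(h):w\in V(F_r)\}$. Fix a finite subset $\wcal$ of $V(F_r)$, depending only on $H$ and $N$, that achieves this for every such $h$. Let
\[
Y:=\{w(a^{(j)}):\ w\in\wcal,\ 1\le j\le b\}.
\]
Then $Y\subseteq N^n$, the size of $Y$ is $O_H(1)$, and its elements have length $O_H(n)$. Moreover $\{y_i:y\in Y\}=N$ for every $i\notin J$.

\textbf{Step 2.} (The exceptional coordinates.) The projection of $S$ generates $H^J$. So for each $\nu\in N$ there is $\tilde\nu\in H^n$ of length at most $L(|J|)$ that equals $\nu$ at every coordinate in $J$. Consider products of $|N|^2$ commutators $[\tilde\nu,h]$ in which each $\tilde\nu$ occurs $|N|$ times. We take each $h$ to have length at most $cn$ and image in $Q^n$ trivial outside $J$. On $J$ this image can be prescribed freely. Every such product lies in $N^n$, and by the two facts above one of them, say $g'$, agrees with $g$ on $J$. Its length is at most $2|N|^2(L(|J|)+cn)$.

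\textbf{Step 3.} (The remaining coordinates.) Now consider products of commutators $[y,h]$ in which each $y\in Y$ occurs $|N|$ times. This time each $h$ has length at most $cn$ and image in $Q^n$ trivial on $J$. Since $N$ is abelian, these products are trivial on $J$. Outside $J$ their coordinates can be arbitrary elements of $N$. So $(g')^{-1}g$ is one of them, and its length is $O_{H,c}(n)$.

Altogether there is a constant $C=C(H,c)$ such that
\[
L(n)\le2|N|^2\max_{n'\le\eta n}L(n')+Cn.
\]
Since $2|N|^2\eta=1/2$, induction on $n$ gives $L(n)\le2Cn$.
\end{proof}

\section{Linear growth: proofs of the main results}

\subsection{Choosing the bottom layer}
Let $V_m$ be the set of words that vanish identically on all groups of order at most $m$. For a non-trivial finite group $H$ we have $V_1(H)=H$ and $V_{|H|}(H)=1$. Let $M$ be the least integer with $V_M(H)=1$, and put
\[
N:=V_{M-1}(H)\ne1,\qquad P:=[N,N].
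\]

Suppose $E$ is monolithic of order $M$ with non-abelian socle. By Corollary~\ref{cor:isolate}, each generating $k$-tuple of $E$ can be isolated in the class of groups of order at most $M$, with any value in the socle. The words that do this lie in $V_{M-1}(F_k)$. Since the socle is perfect, we can replace them by products of commutators of such words. Hence
\begin{equation}\label{eq:derived}
\text{the isolating words can be chosen in }[V_{M-1}(F_k),V_{M-1}(F_k)].
\end{equation}

\begin{lem}\label{lem:bottom}
There are surjections $\psi_j:H\to E_j$ with pairwise distinct kernels, where each $E_j$ is monolithic of order $M$ with non-abelian socle $N_j$, such that $(\psi_j)_j$ maps $P$ isomorphically onto $\prod_jN_j$.
\end{lem}

\begin{proof}
Write $H=F/R$, where $F:=F_k/V_M(F_k)$ for some $k$, and let $\widetilde P$ be the commutator subgroup of $V_{M-1}(F)$. Every finite group embeds in the product of its monolithic quotients. So $F$ embeds in the product of its finitely many monolithic quotients of order at most $M$. For such a quotient $E$, the group $V_{M-1}(E)$ lies in the socle, and it is trivial if $|E|<M$. Hence $\widetilde P$ embeds in the product of the socles of those quotients $E_1,\ldots,E_s$ that have order $M$ and non-abelian socle. Here we list one quotient for each kernel.

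The images of $(X_1,\ldots,X_k)$ in the $E_j$ are pairwise inequivalent. So by \eqref{eq:derived} the embedding of $\widetilde P$ is onto. Thus $\widetilde P=\widetilde N_1\times\cdots\times\widetilde N_s$, where $\widetilde N_j$ is a non-abelian minimal normal subgroup of $F$ whose centralizer is the kernel of $F\to E_j$. The normal subgroup $R\cap\widetilde P$ is the product of some of the $\widetilde N_j$. For each of the remaining indices $j$, the group $R$ centralizes $\widetilde N_j$, so $F\to E_j$ factors through $H$. These are the required surjections.
\end{proof}

\subsection{Arbitrary factors: proofs of Theorems~\ref{thm:powers} and 1$'$}
We prove Theorem~\ref{thm:powers} by induction on $|H|$, the trivial group being clear. If $H$ has non-trivial center, we apply Lemma~\ref{lem:central}. So assume that the center is trivial, and let $M$, $N$, and $P$ be as above.

\textbf{Case 1.} $P=1$. Then $N$ is abelian. The series $N\ge[N,H]\ge[[N,H],H]\ge\cdots$ consists of verbal subgroups, and it does not reach $1$ because the center is trivial. So it stabilizes at a non-trivial abelian verbal subgroup $N_0$ with $[N_0,H]=N_0$. The induction hypothesis for $H/N_0$ and Proposition~\ref{prop:abelian} give the result.

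\textbf{Case 2.} $P\ne1$. Let $S$ generate $H^n$ and let $g\in P^n$. Composing the maps $\psi_j$ of Lemma~\ref{lem:bottom} with the $n$ coordinate projections, we get $O_H(n)$ surjections from $H^n$ with pairwise distinct kernels. Apply Proposition~\ref{prop:socles} to them, with $r=M$ and with a finite set $\wcal$ of words chosen as in \eqref{eq:derived}. The set $\wcal$ depends only on $H$. We obtain an element $g'$ of length $O_H(n)$ that has the same images as $g$. It is a product of values of words in $\wcal$, so $g'\in P^n$. By Lemma~\ref{lem:bottom}, $g'=g$. Therefore
\[
\diam(H^n)\le\diam((H/P)^n)+O_H(n),
\]
and the induction is complete.

For Theorem 1$'$, let $H$ be the product of one group of each isomorphism type of order at most $M$. If $G$ has $n$ non-trivial factors, then $n\le\log_2|G|$ and $G$ is a quotient of $H^n$. Taking full preimages of generating sets shows that $\diam(G)\le\diam(H^n)\le C(H)n$. \qed

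\subsection{Simple factors: proof of Theorem~\ref{thm:simple}}
Let $\ccal_i:=\{T_j:|T_j|\le|T_i|\}$ and $\lambda_i:=\lambda_3(T_i;\ccal_i)$. A word that isolates a generating triple of $T_i$ in $\ccal_i$ vanishes identically on the factors of smaller order. For a given $M$, apply Proposition~\ref{prop:socles} with $r=2$ to the projections onto the factors of order $M$. It gives an element that has prescribed coordinates in these factors and is trivial in all smaller ones. Treating the values of $M$ in increasing order, we get
\[
\diam(G)\le6\sum_{i=1}^n\lambda_i\diam(T_i)^2\log_2|T_i|.
\]

Breuillard and Tointon \cite{BT} proved that
\begin{equation}\label{eq:BT}
\diam(T)\ll_\epsilon|T|^\epsilon
\end{equation}
for every $\epsilon>0$ and every non-abelian finite simple group $T$. Together with Corollary~\ref{cor:isolate}, this gives part (1). In part (2) every member of $\ccal_i$ embeds in $T_i$, so $\lambda_i\le\lambda_3(T_i;\{T_i\})$. We then apply Proposition~\ref{prop:alt} and the theorem of Helfgott and Seress. Part (3) follows from Proposition~\ref{prop:orders}. \qed

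\subsection{The exact inequality: proof of Corollary~\ref{cor:Karimi}}
By Theorem~\ref{thm:simple}(3) and \eqref{eq:BT}, as $|T|\to\infty$,
\begin{equation}\label{eq:final}
\diam(T^n)\le n\,\omega(T)^2\meo(T)\,|T|^{o(1)}.
\end{equation}
If $T=\Alt(m)$, then $\meo(T)\le\Exp(T)\le\operatorname{lcm}(1,\ldots,m)=e^{O(m)}$, which is $|T|^{o(1)}$. If $T=\PSL_2(q)$, then $\omega(T)\le3$ and $\meo(T)\le q+1$.

Let $T$ be any other group of Lie type. Let $r\ge2$ and $D$ be the rank and the dimension of the ambient algebraic group, so that $D\ge4r$. Let $q$ be the common absolute value of the eigenvalues of the Steinberg endomorphism on the character lattice. Then $|T|=q^{D(1-o(1))}$, and $\meo(T)\ll q^r$ with an absolute constant (see \cite{KS,GMPS}). Hence $\omega(T)^2\meo(T)\le\meo(T)^3\le|T|^{3/4+o(1)}$. In all cases \eqref{eq:final} gives the first assertion.

If the degree or the rank tends to infinity, the same estimates give $\diam(T^n)\le n|T|^{o(1)}$. In Lie type, a Sylow subgroup in the defining characteristic has order $q^{(D-r)/2}$ and exponent at most $\meo(T)$. So
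\[
\Exp(T)\le\meo(T)\,|T|\,q^{-(D-r)/2}\le|T|^{1/2+o(1)}.
\]
For alternating groups we have seen that $\Exp(T)=|T|^{o(1)}$. The second assertion now follows from \eqref{eq:directed}. \qed

\begin{thebibliography}{HMPQ}

\bibitem[AB]{AB} M.~Ab\'ert and L.~Babai, \emph{Finite groups of uniform logarithmic diameter}, Israel J. Math. \textbf{158} (2007).

\bibitem[BLS]{BLS} L.~Babai, E.~M.~Luks, and \'A.~Seress, \emph{Fast management of permutation groups I}, SIAM J. Comput. \textbf{26} (1997).

\bibitem[BS]{BS} L.~Babai and \'A.~Seress, \emph{On the diameter of permutation groups}, European J. Combin. \textbf{13} (1992).

\bibitem[BSz]{BSz} L.~Babai and E.~Szemer\'edi, \emph{On the complexity of matrix group problems I}, Proc. 25th IEEE Symposium on Foundations of Computer Science (1984).

\bibitem[BST]{BST} D.~A.~M.~Barrington, H.~Straubing, and D.~Th\'erien, \emph{Non-uniform automata over groups}, Inform. and Comput. \textbf{89} (1990).

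\bibitem[BrT]{BrT} H.~Bradford and A.~Thom, \emph{Short laws for finite groups of Lie type}, arXiv:1811.05401.

\bibitem[BGT]{BGT} E.~Breuillard, B.~Green, and T.~Tao, \emph{Approximate subgroups of linear groups}, Geom. Funct. Anal. \textbf{21} (2011).

\bibitem[BT]{BT} E.~Breuillard and M.~Tointon, \emph{Nilprogressions and groups with moderate growth}, Adv. Math. \textbf{289} (2016).

\bibitem[DSC]{DSC} P.~Diaconis and L.~Saloff-Coste, \emph{Comparison techniques for random walk on finite groups}, Ann. Probab. \textbf{21} (1993).

\bibitem[Don]{Don} D.~Dona, \emph{The diameter of products of finite simple groups}, Ars Math. Contemp. \textbf{22} (2022).

\bibitem[EMST]{EMST} S.~Eberhard, E.~Maini, L.~Sabatini, and G.~Tracey, \emph{Diameter bounds for arbitrary finite groups and applications}, arXiv:2604.15303.

\bibitem[GMPS]{GMPS} S.~Guest, J.~Morris, C.~E.~Praeger, and P.~Spiga, \emph{On the maximum orders of elements of finite almost simple groups and primitive permutation groups}, Trans. Amer. Math. Soc. \textbf{367} (2015).

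\bibitem[HMPQ]{HMPQ} Z.~Halasi, A.~Mar\'oti, L.~Pyber, and Y.~Qiao, \emph{An improved diameter bound for finite simple groups of Lie type}, Bull. Lond. Math. Soc. \textbf{51} (2019).

\bibitem[Hel]{Hel} H.~A.~Helfgott, \emph{Growth in linear algebraic groups and permutation groups: towards a unified perspective}, in Groups St Andrews 2017 in Birmingham, Cambridge Univ. Press, 2019.

\bibitem[HS]{HS} H.~A.~Helfgott and \'A.~Seress, \emph{On the diameter of permutation groups}, Ann. of Math. (2) \textbf{179} (2014).

\bibitem[KS]{KS} W.~M.~Kantor and \'A.~Seress, \emph{Large element orders and the characteristic of Lie-type simple groups}, J. Algebra \textbf{322} (2009).

\bibitem[Kar]{Kar} N.~Karimi, \emph{Diameter of a direct power of a finite group}, Comm. Algebra \textbf{45} (2017).

\bibitem[KT]{KT} G.~Kozma and A.~Thom, \emph{Divisibility and laws in finite simple groups}, Math. Ann. \textbf{364} (2016).

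\bibitem[Lub]{Lub} A.~Lubotzky, \emph{Images of word maps in finite simple groups}, Glasg. Math. J. \textbf{56} (2014).

\bibitem[Mar]{Mar} A.~Mar\'oti, \emph{On the orders of primitive groups}, J. Algebra \textbf{258} (2002).

\bibitem[PS]{PS} L.~Pyber and E.~Szab\'o, \emph{Growth in finite simple groups of Lie type}, J. Amer. Math. Soc. \textbf{29} (2016).

\bibitem[VV]{VV} A.~V.~Vasil'ev and E.~P.~Vdovin, \emph{An adjacency criterion for the prime graph of a finite simple group}, Algebra and Logic \textbf{44} (2005).

\end{thebibliography}
\end{document}
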